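\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\kk{\Bbbk}
\newcommand\cO{\mathcal O}
\newcommand\cnt{\mathcal Z}
\newcommand\frm{\mathfrak m}
\newcommand\frn{\mathfrak n}
\newcommand\be{\mathbf e}
\newcommand\bp{\mathbf p}
\newcommand\bt{\mathbf t}
\newcommand\bH{\mathbf H}
\newcommand\bJ{\mathbf J}
\newcommand\inv{^{-1}}

\title{Simplicity of twisted Bell--Rogalski algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

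\begin{document}

\begin{abstract}
We introduce a class of $\ZZ^n$-graded algebras that contains the higher rank Bell--Rogalski algebras and the regular, consistent twisted generalized Weyl algebras of every type. Over an arbitrary base algebra, we determine from the defining data exactly when such an algebra is simple. One special case proves a conjecture of Gaddis, Rosso, and Won, and another strengthens a theorem of Hartwig and \"Oinert. Over a commutative base we also describe the simple weight modules on a class of orbits which, for a simple algebra, includes every orbit.
\end{abstract}

\maketitle

\section{Introduction}

Simplicity of a generalized Weyl algebra can be decided inside its base ring, by criteria of Jordan \cite{Jor} and Bavula \cite{Bav}. The construction has been extended in two directions. The \emph{twisted generalized Weyl algebras} (TGWAs) of Mazorchuk and Turowska \cite{MT} relax the commutation relations among the generators. The \emph{Bell--Rogalski (BR) algebras}, defined in rank one in \cite{BR,GRW1} and in rank $n$ by Gaddis, Rosso, and Won \cite{GRW2}, replace the defining elements by ideals $H_i$ and $J_i$.

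Both classes have simplicity criteria. Hartwig and \"Oinert treat TGWAs over commutative rings under a finiteness hypothesis \cite[Theorem C]{HO}, and \cite[Theorem 5.10]{GRW2} treats BR algebras over commutative noetherian domains. Each criterion requires that every element of a large Ore set generate the unit ideal. In higher rank, this requirement was translated into a condition on the base ring for TGWAs of type $(A_1)^n$ in \cite{HO}, and a translation for BR algebras was conjectured in \cite[Section 5]{GRW2}. The introduction of \cite{GRW2} also asks for a construction that includes both classes. Here we give such a construction and prove a simplicity criterion for it in terms of the defining data.

In Section \ref{sec.defn} we define \emph{twisted BR algebras} by carrying out the Bell--Rogalski construction inside a TGWA. In Section \ref{sec.chambers} we attach to each maximal ideal of the base algebra $R$ a subset of $\ZZ^n$, called its chamber. Chambers are closed under coordinatewise maximum and minimum. This leads to the key step, Theorem \ref{thm.wide}: if every chamber contains arbitrarily long segments in each coordinate direction, then every chamber contains arbitrarily large cubes.

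Section \ref{sec.weight} concerns weight modules. Theorem \ref{thm.weight} extends the classification in \cite[Theorem 3.9]{GRW2} to twisted BR algebras and to a larger class of orbits. When the algebra is simple, it applies to every orbit.

Our main result is the simplicity criterion in Section \ref{sec.simplicity} (Theorem \ref{thm.main}). The algebra $R$ need not be commutative, noetherian, or a domain. The consequences include the following.
\begin{itemize}
\item A BR algebra is simple if and only if its ambient skew Laurent extension is simple and $H_iJ_i+\sigma_i^k(H_iJ_i)=R$ for all $i$ and all $k>0$. The conjecture of \cite{GRW2} holds over every base algebra (Corollary \ref{cor.BR}).
\item In the theorem of Hartwig and \"Oinert, the commutativity and finiteness hypotheses can be removed, and only powers of single generators need be tested, in place of all monomials (Corollary \ref{cor.tgwa}).
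\item In each rank $n\geq 2$ there are simple twisted BR algebras that are graded isomorphic neither to a TGWA nor to a BR algebra (Example \ref{ex.new}).
\end{itemize}

Several of our tools come from earlier work. Reduction of words and localization to a crossed product are standard for TGWAs \cite{FH,Har1,HO}. Chambers appear as supports of weight modules in \cite{Har1,GRW2}, and Hartwig describes them through lattice paths for a family of rank two TGWAs in \cite{Har2}. The principle that simplicity is governed by the size of such regions is found in the work of Musson and Van den Bergh \cite{MVdB}. The passage from graded simplicity to simplicity is due to Jespers \cite{Jes}.

\section{Definitions and initial results}\label{sec.defn}

We work with nonzero unital algebras over a field $\kk$. (Outside Example \ref{ex.new}, any commutative ring $\kk$ would do.) Ideals are two-sided, so maximal ideals are prime. We write $[n]=\{1,\dots,n\}$, $\be_1,\dots,\be_n$ for the standard basis of $\ZZ^n$, and $\cnt(-)$ for the center.

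Fix an algebra $R$ and commuting automorphisms $\sigma_1,\dots,\sigma_n$ of $R$. Let $\Gamma$ be the group they generate, and put $\sigma^\alpha=\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}$ for $\alpha\in\ZZ^n$.

\begin{definition}[\cite{MT,FH}]\label{def.tgwa}
Let $a_1,\dots,a_n\in\cnt(R)$, and let $\mu_{ik}\in\kk^\times$ for $i\neq k$. Let $A'$ be generated over $R$ by $X_1^\pm,\dots,X_n^\pm$ with relations
\[
X_i^\pm r=\sigma_i^{\pm1}(r)X_i^\pm,\qquad X_i^-X_i^+=a_i,\qquad X_i^+X_i^-=\sigma_i(a_i),\qquad X_i^+X_k^-=\mu_{ik}X_k^-X_i^+
\]
for $r\in R$ and $i\neq k$. Grade $A'$ by $\deg R=0$ and $\deg X_i^\pm=\pm\be_i$. The \emph{TGWA} $A=A_\mu(R,\sigma,a)$ is the quotient of $A'$ by the sum of all graded ideals that meet $A'_0$ trivially. It is \emph{regular} if no $a_i$ is a zero divisor in $R$, and \emph{consistent} if $R\to A$ is injective.
\end{definition}

As in \cite[Theorem C]{HO}, \emph{all TGWAs below are regular and consistent}. Equations characterizing consistency are given in \cite{FH}; we will not need them. By construction, every nonzero graded ideal of $A$ has a nonzero component in degree zero.

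\begin{definition}\label{def.tbr}
Let $A=A_\mu(R,\sigma,a)$ be a TGWA. Let $\bH=(H_1,\dots,H_n)$ and $\bJ=(J_1,\dots,J_n)$ be tuples of ideals of $R$ such that
\begin{align}
\sigma_k(J_i)\sigma_i(H_k)&=H_kJ_i &&\text{for all $i\neq k$ in $[n]$},\label{eq.compat}\\
J_i\sigma_i(J_i)\cdots\sigma_i^{k-1}(J_i)&\neq0 &&\text{for all $i\in[n]$ and $k>0$}.\label{eq.nondeg}
\end{align}
The \emph{twisted BR algebra} $A(\bH,\bJ)$ is the graded subalgebra of $A$ generated by $R$ and the $R$-bimodules
\[
E_i=J_iX_i^+\quad\text{and}\quad F_i=X_i^-H_i\qquad(i\in[n]).
\]
\end{definition}

From now on $B=A(\bH,\bJ)$. The purpose of \eqref{eq.compat} is that, for $i\neq k$,
\begin{equation}\label{eq.swap}
E_iF_k=X_k^-\sigma_k(J_i)\sigma_i(H_k)X_i^+=X_k^-H_kJ_iX_i^+=F_kE_i.
\end{equation}
We do not assume that $E_iE_k=E_kE_i$.

\subsection{Relation to TGWAs and BR algebras}

Taking $H_i=J_i=R$ for all $i$ shows that every TGWA is a twisted BR algebra.

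Next, let $p_{ik}=p_{ki}\inv\in\kk^\times$ for $i\neq k$. The skew Laurent extension $R_\bp[\bt^{\pm1};\sigma]$ is generated over $R$ by units $t_i$ with $t_ir=\sigma_i(r)t_i$ and $t_kt_i=p_{ik}t_it_k$. This is the algebra $A'$ for $a_i=1$, $\mu_{ik}=p_{ik}$, and $X_i^\pm=t_i^{\pm1}$. It has a unit in every degree, so it equals $A$. By \cite[Definition 2.2 and Lemma 2.5]{GRW2}, a BR algebra $R_\bp(\bt,\sigma,\bH,\bJ)$ is the subalgebra generated by $R$, the $J_it_i$, and the $t_i\inv H_i$, where the ideals satisfy \eqref{eq.nondeg}, an analogous condition on the $H_i$, and
\begin{equation}\label{eq.BR}
\sigma_i(H_k)=H_k,\quad \sigma_i(J_k)=J_k,\quad H_iH_k=H_kH_i,\quad H_iJ_k=J_kH_i,\quad J_iJ_k=J_kJ_i\qquad(i\neq k).
\end{equation}
Since \eqref{eq.BR} implies \eqref{eq.compat}, every BR algebra is a twisted BR algebra.

\subsection{Paths}

A \emph{path} is a finite sequence $w=(s_1,\dots,s_\ell)$ of \emph{positive steps} $\be_i$ and \emph{negative steps} $-\be_i$. We view it as a walk in $\ZZ^n$ from $0$ to $\deg w=s_1+\dots+s_\ell$, and call it \emph{closed} if $\deg w=0$. Its reverse is $w^*=(-s_\ell,\dots,-s_1)$, and $vu$ denotes $u$ followed by $v$. Put $X(\pm\be_i)=X_i^\pm$, $B(\be_i)=E_i$, $B(-\be_i)=F_i$, and
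\[
X_w=X(s_\ell)\cdots X(s_1),\qquad B_w=B(s_\ell)\cdots B(s_1),
\]
with $X_w=1$ and $B_w=R$ for the empty path. Then $B_{vu}=B_vB_u$ and $B_\alpha=\sum_{\deg w=\alpha}B_w$. Since $X_wr=\sigma^{\deg w}(r)X_w$ for $r\in R$, we may write
\begin{equation}\label{eq.Lw}
B_w=X_wL_w,
\end{equation}
where $L_w$ is a product of $\Gamma$-translates of the ideals $H_i$ and $J_i$.

A \emph{swap} interchanges two adjacent steps $\be_i$ and $-\be_k$, occurring in either order, with $i\neq k$. By \eqref{eq.swap}, a swap changes neither $B_w$ nor $B_{w^*}$. A \emph{backtrack} is a pair of adjacent steps $s,-s$. Deleting a backtrack can only enlarge $B_w$, because
\begin{equation}\label{eq.back}
F_iE_i=a_i\sigma_i\inv(H_iJ_i)\quad\text{and}\quad E_iF_i=\sigma_i(a_i)J_iH_i
\end{equation}
are ideals of $R$.

\begin{lemma}\label{lem.reduce}
If $w$ contains both $\be_i$ and $-\be_i$ for some $i$, then a sequence of swaps turns $w$ into a path with a backtrack. Consequently $A_0=B_0=R$ and $B_{\be_i}=E_i$, and $X_w\in\cnt(R)$ for every closed path $w$.
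\end{lemma}
\begin{proof}
Suppose no sequence of swaps produces a backtrack. Then at every stage any two adjacent steps of opposite sign may be swapped. We can therefore move all positive steps to the front, and we can also move all of them to the back. This is impossible, since swaps preserve the relative order of a step $\be_i$ and a step $-\be_i$.

Thus swaps and deletions reduce a closed path to the empty path, and a path of degree $\be_i$ to a single step. This gives $B_0=R$ and $B_{\be_i}=E_i$, and $A_0=R$ is the case $B=A$. For closed $w$, the element $X_w\in A_0$ commutes with $R$.
\end{proof}

\subsection{Localization}

Let $S\subseteq\cnt(R)$ be the multiplicative set generated by all $\sigma^\alpha(a_i)$, and put $Q=S\inv R$. Compare the next two lemmas with \cite{FH} and \cite[Section 4]{HO}.

\begin{lemma}\label{lem.regular}
If $y\in A$ is nonzero and homogeneous, then $sy\neq0$ for all $s\in S$ and $X_wy\neq0$ for all paths $w$.
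\end{lemma}
\begin{proof}
The graded ideal $AyA$ is nonzero in degree zero, so $0\neq X_vyX_u\in R$ for some paths $u,v$. Then $X_vsyX_u=\sigma^{\deg v}(s)X_vyX_u\neq0$. The second claim follows because $X_{w^*}X_w\in S$.
\end{proof}

We have $ys=\sigma^\alpha(s)y$ for $y\in A_\alpha$ and $s\in S$. Hence $S$ is an Ore set of regular elements of $A$, and $A$ embeds in the graded algebra $C=S\inv A$. Each $X_i^+$ is a unit of $C$, so
\[
C=\bigoplus_{\alpha\in\ZZ^n}QX^\alpha,\qquad X^\alpha=(X_1^+)^{\alpha_1}\cdots(X_n^+)^{\alpha_n}.
\]
Define central units of $Q$ by $c_{ii}=1$ and $c_{ik}=\mu_{ki}\,\sigma_i(a_i)\,\sigma_i\sigma_k(a_i)\inv$ for $i\neq k$. Set
\begin{equation}\label{eq.c}
c_i(\alpha)=\prod_{k=1}^n\sigma_1^{\alpha_1}\cdots\sigma_{k-1}^{\alpha_{k-1}}\bigl(c_{ik}^{[\alpha_k]}\bigr),
\qquad
c_{ik}^{[m]}=\begin{cases}\prod_{j=0}^{m-1}\sigma_k^j(c_{ik})&\text{if $m\geq0$,}\\[2pt] \prod_{j=m}^{-1}\sigma_k^j(c_{ik})\inv&\text{if $m<0$.}\end{cases}
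\end{equation}

\begin{lemma}\label{lem.central}
For $u\in Q$ and $\alpha\in\ZZ^n$, the element $uX^\alpha$ is central in $C$ if and only if
\begin{equation}\label{eq.central}
ru=u\sigma^\alpha(r)\ \text{ for all $r\in R$}\qquad\text{and}\qquad u=c_i(\alpha)\sigma_i(u)\ \text{ for all $i\in[n]$}.
\end{equation}
\end{lemma}
\begin{proof}
For $i\neq k$ we have
\[
\sigma_i\sigma_k(a_i)X_i^+X_k^+=X_i^+X_k^+X_i^-X_i^+=\mu_{ki}\sigma_i(a_i)X_k^+X_i^+.
\]
So conjugation by $X_i^+$ sends $X_k^+$ to $c_{ik}X_k^+$, and hence sends $X^\alpha$ to $c_i(\alpha)X^\alpha$. Thus \eqref{eq.central} says that $uX^\alpha$ commutes with $R$ and with every $X_i^+$. This is equivalent to being central in $C$.
\end{proof}

\section{Breaks and chambers}\label{sec.chambers}

\begin{definition}\label{def.chamber}
Put $D_i=\sigma_i(a_i)H_iJ_i$, and let $\frm$ be a maximal ideal of $R$. The edge $\{\gamma-\be_i,\gamma\}$ of $\ZZ^n$ is \emph{broken} (for $\frm$) if $D_i\subseteq\sigma^\gamma(\frm)$. A path is \emph{$\frm$-free} if it uses no broken edge. The \emph{chamber} of $\frm$ is
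\[
G_\frm=\{\deg w: w\text{ is $\frm$-free}\}.
\]
\end{definition}

Chambers depend only on $\sigma$ and on which maximal ideals contain each $D_i$. As $G_\frm$ is the connected component of $0$ in the graph of unbroken edges,
\begin{equation}\label{eq.shift}
G_{\sigma^\delta(\frm)}=G_\frm-\delta\qquad\text{for all }\delta\in G_\frm.
\end{equation}
The next lemma shows in particular that $G_\frm=\{\alpha:B_{-\alpha}B_\alpha\not\subseteq\frm\}$, so our notation agrees with \cite[Section 3]{GRW2}.

\begin{lemma}\label{lem.closed}
Let $\frm$ be a maximal ideal of $R$.
\begin{enumerate}
\item If $vu$ is closed and $K$ is an ideal of $R$, then $B_vKB_u\subseteq\frm$ if and only if $B_{vu}\subseteq\frm$ or $K\subseteq\sigma^{\deg u}(\frm)$.
\item Swaps preserve $\frm$-freeness.
\item A closed path $w$ is $\frm$-free if and only if $B_w\not\subseteq\frm$.
\end{enumerate}
\end{lemma}
\begin{proof}
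(1) With $\gamma=\deg u$, equation \eqref{eq.Lw} gives
\[
B_vKB_u=X_{vu}\,\sigma^{-\gamma}(L_v)\,\sigma^{-\gamma}(K)\,L_u.
\]
Here $X_{vu}\in\cnt(R)$. Since $\frm$ is prime, it contains this product exactly when it contains one of the four factors. Comparing with the case $K=R$ proves (1).

Suppose in (1) that $K=B(-s)B(s)$ for a step $s$. By \eqref{eq.back} and primeness,
\begin{equation}\label{eq.edge}
K\subseteq\sigma^\gamma(\frm)\iff\text{the edge }\{\gamma,\gamma+s\}\text{ is broken}.
\end{equation}

(2) By (1), \eqref{eq.edge}, and induction on length, a path $w$ is $\frm$-free if and only if $B_{w^*}B_w\not\subseteq\frm$. Swaps do not change this product.

(3) We induct on length, the empty path being clear. By (2) and Lemma \ref{lem.reduce}, we may assume that $w$ consists of a path $u$, a backtrack $s,-s$, and a path $v$. Then $w$ is $\frm$-free if and only if $vu$ is $\frm$-free and $\{\deg u,\deg u+s\}$ is unbroken. By induction, (1), and \eqref{eq.edge}, this holds if and only if $B_w\not\subseteq\frm$.
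\end{proof}

Write $\alpha\vee\beta$ and $\alpha\wedge\beta$ for the coordinatewise maximum and minimum.

\begin{lemma}\label{lem.lattice}
If $\alpha,\beta\in G_\frm$, then $\alpha\vee\beta$ and $\alpha\wedge\beta$ lie in $G_\frm$. If moreover $\{\alpha,\beta\}$ is an edge, then it is unbroken.
\end{lemma}
\begin{proof}
By \eqref{eq.shift} we may assume $\alpha=0$. Let $w$ be a shortest $\frm$-free path of degree $\beta$. Swaps and deletions of backtracks preserve freeness, so by Lemma \ref{lem.reduce} there is no $i$ for which $w$ contains both $\be_i$ and $-\be_i$. If $\beta=\pm\be_i$, then $w$ is a single step, which proves the second claim. In general, swaps can bring all positive steps of $w$ to the front, giving a free path through $0\vee\beta$. Bringing the negative steps to the front gives a free path through $0\wedge\beta$.
\end{proof}

An \emph{$i$-segment of length $k$} is a set $\{\gamma,\gamma+\be_i,\dots,\gamma+k\be_i\}$. We say that $B$ is \emph{wide} if $G_\frm$ contains an $i$-segment of length $k$ for every maximal ideal $\frm$, every $i\in[n]$, and every $k>0$.

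\begin{theorem}\label{thm.wide}
The following are equivalent:
\begin{enumerate}
\item $B$ is wide;
\item $BE_i^kB=B$ for all $i\in[n]$ and $k>0$;
\item every chamber contains a translate of every finite subset of $\ZZ^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(3)$\Rightarrow$(1) is immediate.

(1)$\Rightarrow$(2). Fix $\frm$. By Lemma \ref{lem.lattice}, the edges of a segment in $G_\frm$ are unbroken. So some $\frm$-free path $w$ ends with $k$ steps equal to $\be_i$. Then $B_{w^*w}\subseteq R\cap BE_i^kB$, and $B_{w^*w}\not\subseteq\frm$ by Lemma \ref{lem.closed}(3). Hence the ideal $R\cap BE_i^kB$ lies in no maximal ideal of $R$, and so contains $1$.

(2)$\Rightarrow$(3). We first show that segments occur within a bounded distance of the origin, uniformly in $\frm$. The degree zero part of $BE_i^kB$ is the sum of the $B_w$ over all closed paths $w$ having $k$ consecutive steps $\be_i$. The element $1$ lies in a finite subsum; let $N(i,k)$ bound the lengths of the paths involved. For each $\frm$, one of these paths has $B_w\not\subseteq\frm$ and is therefore $\frm$-free. Thus
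\begin{equation}\label{eq.uniform}
\text{for every $\frm$, the set $G_\frm\cap[-N(i,k),N(i,k)]^n$ contains an $i$-segment of length $k$.}
\end{equation}
Here and below, intervals consist of integers.

We now show by induction on $j$ that every chamber contains a translate of $[0,k]^j\times\{0\}^{n-j}$ for every $k>0$. The case $j=0$ is trivial. Let $j\geq1$, fix $\frm$ and $k$, and put $N=N(j,2k)$. By induction, $G_\frm$ contains a translate $\delta+P$ of
\[
P=[-N-k,N+k]^{j-1}\times\{0\}^{n-j+1}.
\]
Replacing $\frm$ by $\sigma^\delta(\frm)$ and using \eqref{eq.shift}, we may assume $P\subseteq G_\frm$. Applying \eqref{eq.uniform} to this new $\frm$ gives $\eta\in[-N,N]^n$ such that $\eta+m\be_j\in G_\frm$ whenever $|m|\leq k$.

Suppose $\eta_j\geq0$. For $x\in[0,k]^j$, the point $(\eta_1+x_1,\dots,\eta_{j-1}+x_{j-1},0,\dots,0)$ lies in $P$. Its maximum with $\eta+x_j\be_j$ is
\[
\bigl(\eta_1+x_1,\dots,\eta_j+x_j,\ \max(\eta_{j+1},0),\dots,\max(\eta_n,0)\bigr),
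\]
which lies in $G_\frm$ by Lemma \ref{lem.lattice}. Suppose instead that $\eta_j<0$. Replacing $x$ by $-x$ and taking minima shows that $G_\frm$ contains
\[
\bigl(\eta_1-x_1,\dots,\eta_j-x_j,\ \min(\eta_{j+1},0),\dots,\min(\eta_n,0)\bigr).
\]
In either case, as $x$ varies these points form a translate of $[0,k]^j\times\{0\}^{n-j}$. The case $j=n$ gives (3).
\end{proof}

\section{Weight modules}\label{sec.weight}

In this section only, $R$ is commutative, so that $br=\sigma^\alpha(r)b$ for $b\in B_\alpha$ and $r\in R$. A left $B$-module $M$ is a \emph{weight module} if it is the direct sum of the spaces $M_\frm=\{x\in M:\frm x=0\}$ over the maximal ideals $\frm$. Its \emph{support} is the set of $\frm$ with $M_\frm\neq0$. We have $B_\alpha M_\frm\subseteq M_{\sigma^\alpha(\frm)}$, so a simple weight module is supported on one $\ZZ^n$-orbit.

Fix an orbit $\cO$, and let $\Lambda\subseteq\ZZ^n$ be the common stabilizer of its points. By \eqref{eq.shift}, the sets $\cO_\frm=\{\sigma^\gamma(\frm):\gamma\in G_\frm\}$ with $\frm\in\cO$ partition $\cO$. We call $\cO$ \emph{admissible} if $\Lambda\subseteq G_\frm$ for all $\frm\in\cO$. Torsion-free orbits, those with $\Lambda=0$, are admissible.

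\begin{lemma}\label{lem.admissible}
If $B$ is wide, then every orbit is admissible.
\end{lemma}
\begin{proof}
Let $\alpha\in\Lambda$. By Theorem \ref{thm.wide} there is $\delta$ with $\delta,\delta+\alpha\in G_\frm$. Translation by $\alpha$ preserves the set of broken edges, so it carries a free path from $0$ to $\delta$ to a walk along unbroken edges from $\alpha$ to $\delta+\alpha$. Hence $\alpha\in G_\frm$.
\end{proof}

Put $B_\Lambda=\bigoplus_{\alpha\in\Lambda}B_\alpha$. For $\frm\in\cO$ we have $\frm B_\Lambda=B_\Lambda\frm$, so $\Delta_\frm=B_\Lambda/B_\Lambda\frm$ is a $\Lambda$-graded algebra that acts on $M_\frm$. The induction argument in part (2) below is standard; compare \cite[Proposition 7.2]{MPT}.

\begin{theorem}\label{thm.weight}
Let $\cO$ be admissible and let $\frm\in\cO$.
\begin{enumerate}
\item The algebra $\Delta_\frm$ is a crossed product of $\Lambda$ over the field $R/\frm$.
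\item The map $M\mapsto M_\frm$ is a bijection from isomorphism classes of simple weight modules with $M_\frm\neq0$ to isomorphism classes of simple $\Delta_\frm$-modules.
\item Each such $M$ has support $\cO_\frm$.
\end{enumerate}
Thus, once a point $\frm$ is chosen in each part of the partition of $\cO$, the simple weight modules supported on $\cO$ are parametrized by pairs consisting of a part $\cO_\frm$ and a simple $\Delta_\frm$-module.
\end{theorem}
\begin{proof}
If $w$ is $\frm$-free, then Lemma \ref{lem.closed}(3) provides $b_w\in B_w$ and $b_w'\in B_{w^*}$ with $b_w'b_w\notin\frm$.

(1) Given $\alpha\in\Lambda$, choose an $\frm$-free path $w$ of degree $\alpha$. In $\Delta_\frm$ we have $b_w'(b_wb_w')b_w=(b_w'b_w)^2\neq0$. So both $b_w'b_w$ and $b_wb_w'$ are nonzero in the field $R/\frm$, and the image of $b_w$ is a unit of degree $\alpha$.

(2) If $M$ is simple and $0\neq x\in M_\frm$, then $M=Bx$, and so $M_\frm=B_\Lambda x$. Hence $M_\frm$ is simple. Conversely, let $V$ be a simple $\Delta_\frm$-module. Then $W=(B/B\frm)\otimes_{\Delta_\frm}V$ is a weight module generated by $W_\frm\cong V$. Submodules of $W$ are weight modules, and the proper ones have zero $\frm$-weight space. So $W$ has a unique simple quotient, whose $\frm$-weight space is $V$. Any simple weight module $M$ with $M_\frm\cong V$ is a quotient of $W$, which proves (2).

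(3) If $w$ is $\frm$-free, then $b_wM_\frm\neq0$. So the support contains $\cO_\frm$. Conversely, suppose $M_\frn\neq0$. Since $M=BM_\frm=BM_\frn$, there are paths $u,v$ with $\sigma^{\deg u}(\frm)=\frn$, $\deg(vu)\in\Lambda$, and $B_{vu}M_\frm\neq0$. Choose an $\frm$-free path $w$ of degree $-\deg(vu)$. As $b_w$ acts invertibly on $M_\frm$, we get $B_{wvu}M_\frm\neq0$, so $B_{wvu}\not\subseteq\frm$. By Lemma \ref{lem.closed}(3), $wvu$ is $\frm$-free. Hence so is $u$, and $\frn\in\cO_\frm$.
\end{proof}

If $\Lambda=0$, then $\Delta_\frm=R/\frm$ and each $\cO_\frm$ supports exactly one simple weight module. For BR algebras this is \cite[Theorem 3.9]{GRW2}. Simple algebras are wide by Proposition \ref{prop.graded} below, so for them the theorem covers all simple weight modules.

\section{A simplicity criterion}\label{sec.simplicity}

The algebra $R$ is again arbitrary. It is \emph{$\Gamma$-simple} if its only $\Gamma$-invariant ideals are $0$ and $R$. We record the two earlier criteria for comparison; neither is used below.

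\begin{theorem}[{\cite[Theorem C]{HO}, \cite[Theorem 5.10]{GRW2}}]\label{thm.old}
Suppose that either
\begin{enumerate}
\item[(a)] $B$ is a TGWA over a commutative $R$ and is $R$-finitistic (for instance, $R$ is noetherian), and $\mathcal X$ is the set of all monomials in $X_1^+,\dots,X_n^+$; or
\item[(b)] $B$ is a BR algebra over a commutative noetherian domain $R$, and $\mathcal X$ consists of $1$ and all nonzero homogeneous elements with degree in $\ZZ_{\geq0}^n\setminus\{0\}$.
\end{enumerate}
Then $B$ is simple if and only if $R$ is $\Gamma$-simple, $\cnt(B)\subseteq R$, and $BxB=B$ for all $x\in\mathcal X$.
\end{theorem}

We begin with graded ideals. Recall that $B$ is \emph{graded simple} if its only graded ideals are $0$ and $B$.

\begin{lemma}\label{lem.dense}
Suppose that $R$ is $\Gamma$-simple and $B$ is wide.
\begin{enumerate}
\item For every nonzero ideal $K$ and every maximal ideal $\frm$ of $R$, there is $\gamma\in\ZZ^n$ such that $K\not\subseteq\sigma^\gamma(\frm)$ and $\gamma,\gamma-\be_1,\dots,\gamma-\be_n\in G_\frm$.
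\item $B_wy\neq0$ for every path $w$ and every nonzero homogeneous $y\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By $\Gamma$-simplicity, $\sum_{\gamma\in\Omega}\sigma^{-\gamma}(K)=R$ for some finite $\Omega\subseteq\ZZ^n$. The same then holds for every translate of $\Omega$. By Theorem \ref{thm.wide}, we may assume that $\Omega$ and all $\Omega-\be_i$ lie in $G_\frm$. Some summand $\sigma^{-\gamma}(K)$ is not contained in $\frm$, and this $\gamma$ works.

(2) Let $L$ be $H_i$ or $J_i$, and suppose that the ideal $K=\{r\in R:Lr=0\}$ is nonzero. Fix any $\frm$ and take $\gamma$ as in (1). The edge $\{\gamma-\be_i,\gamma\}$ is unbroken by Lemma \ref{lem.lattice}, so $L\not\subseteq\sigma^\gamma(\frm)$. As $LK=0$, this contradicts the primeness of $\sigma^\gamma(\frm)$. Hence $K=0$.

It follows that $Lr\neq0$ whenever $0\neq r\in R$ and $L$ is a product of $\Gamma$-translates of the $H_i$ and $J_i$. Choose a path $v$ of degree $-\deg y$. By Lemma \ref{lem.regular}, $X_vy$ is a nonzero element of $R$. Therefore $X_vL_wy=\sigma^{\deg v}(L_w)X_vy\neq0$. So $L_wy\neq0$, and Lemma \ref{lem.regular} gives $B_wy=X_wL_wy\neq0$.
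\end{proof}

\begin{proposition}\label{prop.graded}
The algebra $B$ is graded simple if and only if $R$ is $\Gamma$-simple and $B$ is wide. In this case $\cnt(B)=\cnt(C)$.
\end{proposition}
\begin{proof}
Suppose $B$ is graded simple. If $K$ is a $\Gamma$-invariant ideal of $R$, then $KA=AK$, and $KA\cap B$ is a graded ideal of $B$ with degree zero part $K$. So $K$ is $0$ or $R$. By \eqref{eq.nondeg} and Lemma \ref{lem.regular} we have $E_i^k\neq0$. Hence $BE_i^kB=B$, and $B$ is wide by Theorem \ref{thm.wide}.

Conversely, suppose $R$ is $\Gamma$-simple and $B$ is wide, and let $I$ be a nonzero graded ideal of $B$. Take a nonzero homogeneous $y\in I$ and a path $w$ of degree $-\deg y$. Then $K=I\cap R$ contains $B_wy$, which is nonzero by Lemma \ref{lem.dense}(2). Suppose $K$ lies in a maximal ideal $\frm$. By Lemma \ref{lem.dense}(1), there is an $\frm$-free path $u$ with $K\not\subseteq\sigma^{\deg u}(\frm)$. Lemma \ref{lem.closed}(1) and (3) give $B_{u^*}KB_u\not\subseteq\frm$. This contradicts $B_{u^*}KB_u\subseteq I\cap R=K$. Hence $K=R$ and $I=B$.

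It remains to compare the centers, both of which are graded. Let $z\in\cnt(B)$ be homogeneous, and put $y=zX_i^+-X_i^+z\in A$. Since $z$ commutes with $J_i$ and with $J_iX_i^+$, we have $J_iy=0$. For the one-step path $w=(\be_i)$ this gives
\[
B_wX_i^-y=J_i\sigma_i(a_i)y=\sigma_i(a_i)J_iy=0.
\]
So $y=0$ by Lemmas \ref{lem.dense}(2) and \ref{lem.regular}. Thus $z$ commutes with $R$ and every $X_i^+$, and $z\in\cnt(C)$.

Now let $z\in\cnt(C)$ be homogeneous. Then $I=\{b\in B:bz\in B\}$ is a graded ideal of $B$. Choose $s\in S$ with $sz\in A$ and a path $w$ of degree $-\deg z$. We have $B_wsz\subseteq A_0=R$, so $I$ contains $B_ws$, which is nonzero by Lemma \ref{lem.dense}(2). Hence $1\in I$ and $z\in\cnt(B)$.
\end{proof}

We can now prove the main theorem. Its conditions involve only $R$, $\sigma$, $a$, $\mu$, $\bH$, and $\bJ$. For TGWAs, a criterion of this kind is requested in \cite[Problem 3]{HO}.

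\begin{theorem}\label{thm.main}
Let $B=A(\bH,\bJ)$ be a twisted BR algebra over an arbitrary algebra $R$. Then $B$ is simple if and only if all of the following hold:
\begin{enumerate}
\item $R$ is $\Gamma$-simple;
\item the equations \eqref{eq.central} have no solution with $\alpha\neq0$ and $u$ a unit of $Q$;
\item for every maximal ideal $\frm$ of $R$ and every $i\in[n]$, the chamber $G_\frm$ contains arbitrarily long $i$-segments.
\end{enumerate}
Given (1) and (3), condition (2) is equivalent to $\cnt(B)\subseteq R$. Moreover, $B$ is simple if and only if $A$ is simple and (3) holds.
\end{theorem}
\begin{proof}
By Proposition \ref{prop.graded}, conditions (1) and (3) are necessary, so assume them. Then $B$ is graded simple and $\cnt(B)=\cnt(C)$. Every nonzero homogeneous central element generates $B$ as an ideal, so it is a unit, and it has the form $uX^\alpha$ with $u$ a unit of $Q$. By Lemma \ref{lem.central}, condition (2) is therefore equivalent to $\cnt(B)\subseteq R$. That the latter is equivalent to simplicity is a case of Jespers's theorem \cite{Jes}, and we include the short argument.

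Suppose $z$ is a central unit of degree $\alpha\neq0$. Choose a total order on the group $\ZZ^n$ with $\alpha>0$. If $0\neq b\in B$ has lowest degree $\beta$ and highest degree $\beta'$, then $(1+z)b$ has nonzero components in the distinct degrees $\beta$ and $\beta'+\alpha$. So $(1+z)B$ is a nonzero proper ideal.

Suppose instead that $\cnt(B)\subseteq R$, and let $I$ be a nonzero ideal. Choose $0\neq b\in I$ with the fewest nonzero homogeneous components, and let $b_\alpha$ be one of them. By graded simplicity, $1=\sum_jx_jb_\alpha y_j$ for homogeneous $x_j,y_j\in B$ with $\deg x_j+\deg y_j=-\alpha$. The element $c=\sum_jx_jby_j\in I$ has $c_0=1$ and has no more components than $b$. For homogeneous $x\in B$, the element $xc-cx\in I$ has fewer components than $b$, so it vanishes. Hence $c\in\cnt(B)\subseteq R$, so $c=1$ and $I=B$.

For the last assertion, apply the criterion also to $A$, viewed as a twisted BR algebra. Conditions (1) and (2) are the same for $A$ and $B$. Every edge that is broken for $A$ is broken for $B$, so (3) for $B$ implies (3) for $A$.
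\end{proof}

\begin{remark}\label{rmk.faithful}
Condition (2) is automatic when $\ZZ^n$ acts faithfully on $\cnt(R)$. Indeed, if $u$ is a unit satisfying \eqref{eq.central}, then $\sigma^\alpha$ fixes $\cnt(R)$ pointwise.
\end{remark}

Combining Theorems \ref{thm.wide} and \ref{thm.main} in the case $B=A$ strengthens Theorem \ref{thm.old}(a).

\begin{corollary}\label{cor.tgwa}
A regular, consistent TGWA $A$ over an arbitrary algebra $R$ is simple if and only if $R$ is $\Gamma$-simple, $\cnt(A)\subseteq R$, and $A(X_i^+)^kA=A$ for all $i\in[n]$ and $k>0$.
\end{corollary}

Adapting the terminology of \cite{BR}, we call $B$ \emph{lonely} if $D_i+\sigma_i^k(D_i)=R$ for all $i\in[n]$ and $k>0$. For BR algebras over commutative noetherian domains, the next lemma corresponds, through Theorem \ref{thm.wide}, to \cite[Lemma 5.11]{GRW2}.

\begin{lemma}\label{lem.lonely}
Every lonely twisted BR algebra is wide. Every wide BR algebra is lonely.
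\end{lemma}
\begin{proof}
If $D_i$ lies in both $\sigma_i^\ell(\frm)$ and $\sigma_i^{\ell+k}(\frm)$, then $D_i+\sigma_i^k(D_i)\subseteq\sigma_i^{\ell+k}(\frm)$. So if $B$ is lonely, at most one edge of the line $\ZZ\be_i$ is broken, and $G_\frm$ contains $\ZZ_{\geq0}\be_i$ or $\ZZ_{\leq0}\be_i$.

Now let $B$ be a BR algebra that is not lonely. Then there are $i$, $k>0$, and $\frm$ with $D_i+\sigma_i^k(D_i)\subseteq\sigma_i^k(\frm)$, so $D_i$ lies in both $\frm$ and $\sigma_i^k(\frm)$. By \eqref{eq.BR}, $D_i=H_iJ_i$ is invariant under $\sigma_j$ for $j\neq i$. Hence $\{\gamma-\be_i,\gamma\}$ is broken whenever $\gamma_i\in\{0,k\}$. Thus $G_\frm\subseteq\{\gamma:0\leq\gamma_i<k\}$, and $B$ is not wide.
\end{proof}

\begin{corollary}\label{cor.BR}
Let $B=R_\bp(\bt,\sigma,\bH,\bJ)$ be a BR algebra over an arbitrary algebra $R$. Then $B$ is simple if and only if all of the following hold:
\begin{enumerate}
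\item $R$ is $\Gamma$-simple;
\item there are no $\alpha\neq0$ and $u\in R^\times$ such that $\sigma^\alpha(r)=u\inv ru$ for all $r\in R$ and $\sigma_i(u)=\bigl(\prod_{k\neq i}p_{ik}^{\alpha_k}\bigr)u$ for all $i\in[n]$;
\item $H_iJ_i+\sigma_i^k(H_iJ_i)=R$ for all $i\in[n]$ and $k>0$.
\end{enumerate}
Equivalently, $R_\bp[\bt^{\pm1};\sigma]$ is simple and (3) holds. Furthermore, (1) and (3) together are equivalent to the condition that $BxB=B$ for every nonzero homogeneous $x\in B$.
\end{corollary}
\begin{proof}
Here $Q=R$, $D_i=H_iJ_i$, and $c_i(\alpha)=\prod_{k\neq i}p_{ki}^{\alpha_k}$. Apply Lemma \ref{lem.lonely}, Theorem \ref{thm.main}, and Proposition \ref{prop.graded}.
\end{proof}

The last assertion shows that in Theorem \ref{thm.old}(b) the condition on $\mathcal X$ may be replaced by (3), as conjectured in \cite[Section 5]{GRW2}.

We end with a family showing that twisted BR algebras properly extend both earlier classes, and that a simple one need not be lonely. It is modeled on the rings of twisted differential operators on projective space (see \cite{MVdB}), with hyperplanes replaced by subvarieties of codimension $d$.

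\begin{example}\label{ex.new}
Let $\kk=\CC$ and $T=(\CC^\times)^d$. Fix $\lambda\in T$, and fix $q\in T$ with multiplicatively independent coordinates. Let $R$ be the coordinate ring of
\[
Y=\{(g_0,\dots,g_n)\in T^{n+1}:g_0g_1\cdots g_n=\lambda\}.
\]
For $i\in[n]$, let $\varphi_i:Y\to Y$ multiply $g_i$ by $q$ and $g_{i-1}$ by $q\inv$, and put $\sigma_i(f)=f\circ\varphi_i\inv$. Let $P_\ell$ and $P_\ell'$ be the ideals of the subvarieties $g_\ell=1$ and $g_\ell=q\inv$. Set $J_i=P_i$ and $H_i=P_{i-1}'$.

We have $\sigma_{i+1}(P_i)=P_i'$ and $\sigma_i(P_i')=P_i$, which gives \eqref{eq.compat} for $k=i+1$. For the other $k\neq i$, we have $\sigma_k(J_i)=J_i$ and $\sigma_i(H_k)=H_k$. Since $R$ is a domain, \eqref{eq.nondeg} holds. So for any $\bp$ we obtain a twisted BR algebra $B\subseteq R_\bp[\bt^{\pm1};\sigma]$. We claim that
\[
\text{$B$ is simple}\iff\lambda\notin\{q^c:c\in\ZZ,\ c\geq0\text{ or }c\leq-n-1\}.
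\]

Identify $Y$ with $T^n$ through $(g_1,\dots,g_n)$. The $\varphi_i$ freely generate the group of translations by $(q^\ZZ)^n$, and no nontrivial character of $T^n$ is trivial on this subgroup. So the characters form a basis of $R$ consisting of $\Gamma$-eigenvectors with distinct eigencharacters. A nonzero invariant ideal thus contains a character, which is a unit. This gives condition (1) of Theorem \ref{thm.main}, and Remark \ref{rmk.faithful} gives (2).

To test (3), let $\frm$ be the ideal of a point $g\in Y$. Call an index $\ell$ \emph{positive} if $g_\ell=q^{m_\ell}$ with $m_\ell\in\ZZ_{\geq0}$, and \emph{negative} if $g_\ell=q^{m_\ell}$ with $m_\ell\in\ZZ_{<0}$. Identify $\ZZ^n$ with $\{(x_0,\dots,x_n)\in\ZZ^{n+1}:\sum x_\ell=0\}$ so that the step $\be_i$ raises $x_i$ by one and lowers $x_{i-1}$ by one. An edge is broken exactly when it moves some $m_\ell+x_\ell$ between $-1$ and $0$. Hence $G_\frm$ is contained in
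\[
U=\{x: m_\ell+x_\ell\geq0\text{ for positive $\ell$, and }m_\ell+x_\ell<0\text{ for negative $\ell$}\}.
\]

In fact $G_\frm=U$. Any two points of $U$ are joined inside $U$ by moves that transfer one unit from a coordinate that is too large to a coordinate that is too small. Up to reversal, such a move goes from $x_\ell$ to $x_{\ell'}$ with $\ell<\ell'$, and it consists of the steps $\be_{\ell+1},\dots,\be_{\ell'}$ in any order. For $\ell<j<\ell'$, take $\be_j$ before $\be_{j+1}$ if $j$ is positive, and after it otherwise. These constraints contain no cycle, so they can all be met. The resulting walk stays in $U$ and so uses no broken edge.

If all indices are positive, or all are negative, then $U$ is finite. Otherwise there is an integer vector $y$ with $\sum y_\ell=0$ that is strictly positive at the positive indices and strictly negative at the negative ones. Then $U$ contains arbitrarily large cubes around large multiples of $y$. So (3) fails exactly when some $g\in Y$ has all indices positive or all negative. This happens exactly when $\lambda=q^c$ with $c\geq0$ or $c\leq-n-1$, which proves the claim.

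Finally, let $n,d\geq2$. The $R$-module $B_{\be_1}\cong P_1$ is not cyclic, as $P_1$ has height $d$. So $B$ is not isomorphic to a TGWA as a $\ZZ^n$-graded algebra. Also
\[
B_{\be_1}B_{\be_2}=P_1P_2\,t_1t_2\neq P_1'P_2\,t_1t_2=B_{\be_2}B_{\be_1},
\]
so by \eqref{eq.BR} it is not graded isomorphic to a BR algebra. It is not lonely, because $D_1+\sigma_1(D_1)$ vanishes at every point of $Y$ with $g_0=q\inv$ and $g_1=q$.
\end{example}

\end{document}
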